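# Duality for Knizhnik–Zamolodchikov and Dynamical Equations for Affine Lie Superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Tarasov–Varchenko duality between the Knizhnik–Zamolodchikov and dynamical equations from $(\mathfrak{gl}_k,\mathfrak{gl}_n)$ to every pair of affine general linear Lie superalgebras acting on a Fock space. In the affine case each system has an additional variable, attached to the imaginary root. We construct the equations in all the variables and prove their compatibility and duality.

## Introduction

The Knizhnik–Zamolodchikov (KZ) equations and their difference analogue, the qKZ equations, have companions called dynamical equations. The rational KZ equations are compatible with the rational differential dynamical (DD) equations [FMTV], the trigonometric KZ equations with the rational difference dynamical (qDD) equations [TV1], and the rational qKZ equations with the trigonometric DD equations [TV3].

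Extending an observation of Toledano Laredo [TL1], Tarasov and Varchenko proved that on polynomials in $kn$ variables the KZ and qKZ operators for $\mathfrak{gl}_k$ are the DD and qDD operators for $\mathfrak{gl}_n$ [TV2, Theorems 5.8, 5.9]. The same holds for anticommuting variables [TU]. There are versions for trigonometric $R$-matrices of exterior powers [DF], for elliptic connections [TLY], and for Bethe algebras, see [FRU]. For superalgebras, the rational DD equations appear in [D] and the duality of Gaudin models in [HM].

Affine Lie algebras form dual pairs on Fock spaces [F]. In the quantum toroidal setting, Feigin, Jimbo and Mukhin proved a duality of integrals of motion [FJM]. Kononov and Smirnov formulated the expectation that mirror symmetry exchanges $R$-matrices with wall-crossing operators for a class of varieties that includes cyclic quiver varieties [KS].

In this paper we prove all three dualities of [TV2] for the pairs $(\widehat{\mathfrak{gl}}_{k_0|k_1},\widehat{\mathfrak{gl}}_{n_0|n_1})$, with arbitrary ranks and arbitrary orders of the even and odd indices. No integrability is assumed, and level zero is allowed. The KZ operators now correspond to an infinite periodic configuration of points. The period is a new variable, and the duality includes the equations in this variable. The theorems of [TV2] are obtained by restriction to a subspace, and so is their extension to finite-dimensional superalgebras. The smallest affine case gives a product formula for an intertwiner of Okounkov and Pandharipande [OP].

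We define the qDD operators as products over walls, following the idea of [EV] and [OS]. For level one fermionic Fock spaces, the factorization of the $R$-matrix in Theorem 5.2 is known in geometric form [MO, Section 4.3], [S]. Our proofs are algebraic and do not use these results. The fourth, trigonometric difference, case would require quantum toroidal superalgebras and is not proved here.

Section 1 introduces the Fock space. The operators are described in Sections 2–4. The main results, Theorems 5.1 and 5.2, are in Section 5, and Section 6 treats two special cases.

## 1. Basic notation

Fix positive integers $k,n$. The letters $a,b,c$ denote arbitrary integers called *rows*, and $i,j$ denote arbitrary integers called *columns*. Write $a=\bar a+k[a]$ and $i=\bar i+n[i]$, where $1\le\bar a\le k$ and $1\le \bar i\le n$. Choose parities $|a|\in\{0,1\}$ of the rows depending only on $\bar a$, and parities $|i|$ of the columns depending only on $\bar i$. Set
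$$\epsilon_a=(-1)^{|a|},\qquad \eta_i=(-1)^{|i|},\qquad \nu=\eta_1+\dots+\eta_n .$$

A *site* is a pair $(a,i)$ modulo the identification $(a+k,i)\sim(a,i+n)$. Its *mode* is $m=[a]+[i]$. To every site we attach generators $x_{ai},\partial_{ai}$. Two generators attached to $(a,i)$ and $(b,j)$ commute up to the sign $(-1)^{|a||b|+|i||j|}$, with the single exception
$$\partial_{ai}\,x_{ai}=1+\epsilon_a\eta_i\,x_{ai}\,\partial_{ai}.$$
This is the usual Weyl–Clifford algebra, with signs twisted so that rows and columns enter symmetrically.

The Fock space $\mathcal F$ is the module generated by a vector killed by the $\partial_{ai}$ of mode $m\ge0$ and the $x_{ai}$ of mode $m<0$. Monomials in the remaining generators form a basis. Put $\deg x_{ai}=-\deg\partial_{ai}=m+\frac12$. The subspaces $\mathcal F_{\le L}$ of degree at most $L$ are finite-dimensional. In every infinite sum below, only finitely many terms act nontrivially on a given vector.

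Let $\mathfrak h_k$ be the space of sequences $h=(h_a)_{a\in\mathbb Z}$ such that $h_\delta=h_{a+k}-h_a$ does not depend on $a$. It has coordinates $h_1,\dots,h_k,h_\delta$, and we denote the corresponding basis by $\omega_1,\dots,\omega_k,\omega_\delta$. Write $h_{ab}=h_a-h_b$. The space $\mathfrak h_n$ is defined similarly.

Put $\mathsf n_{ai}=x_{ai}\partial_{ai}$ for $m\ge0$ and $\mathsf n_{ai}=x_{ai}\partial_{ai}+\epsilon_a\eta_i$ for $m<0$. For $\xi\in\mathfrak h_n$ and $h\in\mathfrak h_k$ set
$$\Phi(\xi,h)=\sum_{\text{sites}}\Big(h_{\bar a}\xi_{\bar i}+m\,(h_\delta\xi_{\bar i}+h_{\bar a}\xi_\delta)+\tfrac{m(m+1)}2\,h_\delta\xi_\delta\Big)\,\mathsf n_{ai}.$$
These operators are diagonal in the monomial basis. Denote their span by $\mathfrak t$. The coefficient of $\mathsf n_{ai}$ is $h_a\xi_i$ plus a function of $a$ plus a function of $i$. Hence the operators $E^i_{ab}=x_{ai}\partial_{bi}$ satisfy
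$$[\Phi(\xi,h),E^i_{ab}]=(h_{ab}\,\xi_i+\gamma_{ab})\,E^i_{ab},\tag{1.1}$$
where $\gamma_{ab}=-\gamma_{ba}$ does not depend on $i$.

For $a\ne b$ set $e_{ab}=\sum_{i\in\mathbb Z}E^i_{ab}$, so that $e_{a+k,b+k}=e_{ab}$. Let $h\in\mathfrak h_k$ act as $\Phi(\mathbf 1,h)$, where $\mathbf 1$ is the constant sequence. This is the standard action, of level $-\nu$, of the affine general linear superalgebra with parities $|1|,\dots,|k|$. We denote this superalgebra simply by $\widehat{\mathfrak{gl}}_k$. A pair $a\ne b$ is *real* if $\bar a\ne\bar b$, and *imaginary* otherwise. Put
$$f_a=e_{a+1,a},\qquad C_{ab}=\epsilon_a\,e_{ba}e_{ab}\quad(a<b).$$
Grouping the generators according to $\bar i$ makes $\mathcal F$ a tensor product of $n$ Fock modules over $\widehat{\mathfrak{gl}}_k$.

Interchanging rows and columns, we get an action of $\widehat{\mathfrak{gl}}_n$ and a decomposition of $\mathcal F$ into $k$ factors. Objects obtained by this interchange carry the superscript $\langle n\rangle$; for example, $e^{\langle n\rangle}_{ij}=\sum_a x_{ai}\partial_{aj}$. A *weight subspace* is a joint eigenspace of $\mathfrak h_k$ and $\mathfrak h_n$. Weight subspaces are finite-dimensional.

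For $A\subset\mathbb Z$ and $i\neq j$ set $e^A_{ij}=\sum_{c\in A}x_{ci}\partial_{cj}$.

**Lemma 1.1.** *Let $a\ne b$, and assume that $a+kr\in A$ if and only if $b+kr\in A$, for every $r\in\mathbb Z$. Then $[e_{ab},e^A_{ij}]=0$ unless $(b-a,\,i-j)=(km,nm)$ for some $m$. In the latter case, let $A$ be a residue class modulo $kp$, where $p\mid m$. Then the commutator equals $-\epsilon_a\eta_i\,m/p$ if $A\subset a+k\mathbb Z$, and zero otherwise.*

*Proof.* Put $y_r=x_{a+kr,i}\,\partial_{b+kr,j}$. The commutator $[e_{ab},x_{ci}\partial_{cj}]$ consists of a term $y_r$ if $c=b+kr$ and a term $-y_{r'}$ if $c=a+kr'$. If the two sites in $y_r$ are distinct, almost all $y_r$ kill a given vector, and the terms cancel.

The sites coincide exactly in the exceptional case. Then $y_r$ acts on a given vector by $0$ for $r\gg0$ and by $-\epsilon_a\eta_i$ for $r\ll0$. The sum of $y_{r-m}-y_r$ over a residue class modulo $p$ telescopes to the stated value. ∎

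In particular, for a real pair, $e_{ab}$ commutes with $\widehat{\mathfrak{gl}}_n$.

For $l\in\mathbb Z^n$ let $\mathcal F[l]$ be the subspace on which $\sum_a\mathsf n_{ai}=l_i$ for $i=1,\dots,n$.

**Lemma 1.2.** *The space $\mathcal F[l]$ contains a unique monomial $v_l$ killed by all $E^i_{a,a+1}$. It spans a weight subspace. Up to a nonzero factor, every monomial of $\mathcal F[l]$ is obtained from $v_l$ by applying operators $E^i_{a+1,a}$.*

*Proof.* It suffices to treat one tensor factor, so we omit $i$. If $v$ is a monomial and $E_{a,a+1}v\ne0$, then $E_{a+1,a}E_{a,a+1}v$ is a nonzero multiple of $v$. The operator $\sum_a(a-\frac12)\mathsf n_a$ belongs to $\mathfrak h_k$ and is nonnegative, and $E_{a,a+1}$ lowers it by one. So everything follows once we prove uniqueness.

Call $a$ *full* if $x_av=0$, and *empty* if $\partial_av=0$. These conditions say that $\mathsf n_a$ takes its largest, respectively smallest, possible value, and they exclude each other. Let all $E_{a,a+1}$ kill $v$, and let $a_0$ be the first site that is not full. Then all $a>a_0$ are empty. Hence the sequences $(\mathsf n_a)$ of two such monomials are comparable termwise, and they coincide if their sums do. ∎

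We say that a degree-preserving operator $G$ on $\mathcal F_{\le L}$ commutes with $f_a$ if $Gf_av=f_aGv$ whenever $\deg v+\deg f_a\le L$.

**Lemma 1.3.** *An operator $G$ on $\mathcal F_{\le L}$ commuting with $\mathfrak t$ and with $f_1,\dots,f_k$ is scalar on every $\mathcal F[l]\cap\mathcal F_{\le L}$.*

*Proof.* By (1.1), the summands $E^i_{a+1,a}$ of $f_a$ have distinct $\mathfrak t$-weights, so $G$ commutes with each of them. They do not lower the degree, and Lemma 1.2 applies. ∎

The *leading term* of a nonzero rational matrix function $G(y)$ is the first nonzero coefficient of the Laurent expansion of $G(y/\varepsilon)$ at $\varepsilon=0$.

## 2. Knizhnik–Zamolodchikov and differential dynamical operators

For $i\ne j$ set
$$\Omega^{ab}_{ij}=\epsilon_b\,E^i_{ab}E^j_{ba}+\delta_{ab}\,\eta_i\,E^j_{aa}.$$
The first term is a summand of the Casimir tensor of $\mathfrak{gl}_\infty$. The second term makes the sum over $a,b$ well defined. Reordering the generators gives
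$$\Omega^{ab}_{ij}=\eta_i\,x_{bj}\partial_{bi}\,x_{ai}\partial_{aj},\qquad\text{and}\qquad \Omega^{ab}_{ij}=\Omega^{ba}_{ji}=\big(\Omega^{\langle n\rangle}\big)^{ij}_{ab}\quad\text{for } a\ne b.\tag{2.1}$$
By (1.1),
$$[\Phi(\xi,h),\Omega^{ab}_{ij}]=h_{ab}\,\xi_{ij}\,\Omega^{ab}_{ij}.\tag{2.2}$$

A prime on a sum means that pairs $(a,b)$ are taken modulo the simultaneous shift by $k$, and pairs $(i,j)$ modulo the simultaneous shift by $n$. If a summand is unchanged when $(a,b,i,j)$ is replaced by $(a+k,b+k,i-n,j-n)$ or by $(b,a,j,i)$, then
$${\sum_{a<b}}'\ \sum_{i\ne j}\;=\;{\sum_{i<j}}'\ \sum_{a\ne b}\ .\tag{2.3}$$

We use two kinds of variables $z=(z_i)_{i\in\mathbb Z}$. For *additive* variables, $z\in\mathfrak h_n$, and $d_\xi$ is the vector field with $d_\xi z_i=\xi_i$. For *multiplicative* variables, $z_{i+n}=z_\delta z_i$ and $d_\xi z_i=\xi_iz_i$. The same conventions apply to $\lambda=(\lambda_a)$ and $d_h$. Let $\kappa$ be one more variable.

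Put $\operatorname{sg}(a,b)=\operatorname{sign}(\bar b-\bar a)$ if $\bar a\ne\bar b$, and $\operatorname{sg}(a,b)=\operatorname{sign}(b-a)$ otherwise, with $\operatorname{sign}0=0$. Define $\operatorname{sg}(i,j)$ similarly.

The *rational* and *trigonometric KZ operators* are
$$\nabla_\xi(z;\lambda)=\kappa d_\xi-\Phi(\xi,\lambda)-{\sum_{i<j}}'\frac{\xi_{ij}}{z_i-z_j}\sum_{a,b}\Omega^{ab}_{ij},$$
$$\widehat\nabla_\xi(z;\lambda)=\kappa d_\xi-\Phi(\xi,\lambda)-\frac12{\sum_{i<j}}'\xi_{ij}\sum_{a,b}\Big(\frac{z_i+z_j}{z_i-z_j}+\operatorname{sg}(a,b)\Big)\Omega^{ab}_{ij}.$$
The *rational* and *trigonometric DD operators* are
$$D_h(z;\lambda)=\kappa d_h-\Phi(z,h)-{\sum_{a<b}}'\frac{h_{ab}}{\lambda_a-\lambda_b}\,C_{ab},$$
$$\widehat D_h(z;\lambda)=\kappa d_h-J(h)-\frac12{\sum_{a<b}}'h_{ab}\,\frac{\lambda_a+\lambda_b}{\lambda_a-\lambda_b}\,C_{ab},$$
where
$$J(h)=\Phi(z,h)+\frac12{\sum_{a<b}}'h_{ab}\sum_{i\ne j}\operatorname{sg}(i,j)\,\Omega^{ab}_{ij}.$$
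The variables $z$ in $\widehat\nabla_\xi$ and $\lambda$ in $\widehat D_h$ are multiplicative, and all other variables are additive. All four operators preserve the weight subspaces.

Let $J_0(h)$ denote $J(h)$ for a single tensor factor with $z_1=0$; it depends on $z_\delta$. Indicating the tensor factor by a subscript, we have
$$J(h)=\sum_{i=1}^n\big(J_0(h)+z_ih\big)_{(i)}+\frac12\sum_{1\le i<j\le n}\ {\sum_{a\ne b}}'h_{ab}\,\epsilon_b\,(e_{ab})_{(i)}(e_{ba})_{(j)}.\tag{2.4}$$

*Remark.* Formula (2.4) has the form of the affine Yangian coproduct, cf. [GNW], [MO], and $\widehat D_h$ has the form of the trigonometric Casimir connection [TL2]. We work directly with the operators $J(h)$, and neither use nor verify a presentation of the Yangian.

For $m>0$ put $C_m=\sum_{a=1}^kC_{a,a+km}$.

**Lemma 2.1.** *Let $p\mid m$, and let numbers $\rho_{ab}$ satisfy $\rho_{ab}=\rho_{a+k,b+k}=\rho_{a,b+kp}$. For $i<j$ put $S_{ij}=\sum_{a,b}\rho_{ab}\Omega^{ab}_{ij}$. Then $C_m$ commutes with $S_{ij}$ for $j\ne i+nm$, and with $\sum_{i=1}^nS_{i,i+nm}$.*

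*Proof.* By (2.1), $S_{ij}=\eta_i\sum_{A,B}\rho_{AB}\,e^B_{ji}e^A_{ij}$, where $A,B$ are residue classes modulo $kp$. The first claim follows from Lemma 1.1.

Let $j=i+nm$, $A\subset a+k\mathbb Z$ and $B\subset b+k\mathbb Z$. The same lemma gives
$$[C_m,\eta_i\,e^B_{ji}e^A_{ij}]=\frac mp\,\big(e^B_{ji}\,e_{a,a+km}-e_{b+km,b}\,e^A_{ij}\big).$$
Fix $a,b$, multiply by $\rho_{AB}$, and sum over $A,B$ and $i=1,\dots,n$. The $p\times p$ matrix $(\rho_{AB})$ is circulant, so all its row and column sums are equal. Since $\sum_{i,A}e^A_{ij}=e_{a,a+km}$ and $\sum_{i,B}e^B_{ji}=e_{b+km,b}$, the two terms cancel. ∎

## 3. Rational difference dynamical operators

Let $a<b$ be a real pair. The operator
$$H_{ab}=e_{ab}e_{ba}-\epsilon_a\epsilon_b\,e_{ba}e_{ab}=\sum_i\big(E^i_{aa}-\epsilon_a\epsilon_bE^i_{bb}\big)$$
is scalar on each weight subspace. Define
$$B_{ab}(t)=\sum_{r\ge0}e_{ba}^re_{ab}^r\prod_{m=1}^r\frac1{m\,(\epsilon_at-H_{ab}/2-m)}\qquad\text{if }\epsilon_a=\epsilon_b,$$
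$$B_{ab}(t)=1+e_{ba}e_{ab}\,\frac1{\epsilon_at-H_{ab}/2}\qquad\text{if }\epsilon_a\ne\epsilon_b.$$
The first series is that of [TV1], with a shifted argument.

For a positive integer $p$ put $M_p=\sum_{m\in p\mathbb Z_{>0}}C_m/m$, and define
$$B_{(p)}(t)=\Big(\frac{2t-\nu}{2t+\nu}\Big)^{M_p/\nu}\quad\text{if }\nu\ne0,\qquad B_{(p)}(t)=e^{-M_p/t}\quad\text{if }\nu=0.$$
The imaginary root vectors commute with each other, except that $[e_{a,a+km},e_{a+km,a}]=-\epsilon_a\nu m$. So for $\nu\ne0$ the operator $-M_p/\nu$ is a number operator, diagonalizable with nonnegative integer eigenvalues. For $\nu=0$ the operator $M_p$ is locally nilpotent.

Thus on each weight subspace all the operators $B(t)$ are rational in $t$ and tend to $1$ as $t\to\infty$. For a real pair $a>b$ set $B_{ab}(t)=B_{ba}(-t)^{-1}$.

Fix $\xi\in\mathfrak h_n$ and a generic $\mu\in\mathfrak h_k$, and write $\Phi=\Phi(\xi,\mu)$. Put $e'_{ab}=\sum_i\xi_iE^i_{ab}$, and for $a<b$ put
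$$Y_{ab}=\sum_{i\ne j}\xi_{ij}\,\Omega^{ab}_{ij}=\epsilon_a\,(e_{ba}e'_{ab}-e'_{ba}e_{ab}).$$
By (1.1), $[\Phi,C_{ab}]=\mu_{ab}Y_{ab}$.

**Lemma 3.1.** *The relation*
$$B\,(\Phi+Y/2)=(\Phi-Y/2)\,B\tag{3.1}$$
*holds in the following cases:*

a) *$B=B_{ab}(\mu_{ab})$ and $Y=Y_{ab}$, for a real pair $a<b$;*

b) *$B=B_{(p)}(\mu_\delta)$ and $Y=\sum_{a=1}^k\sum_{m\in p\mathbb Z_{>0}}Y_{a,a+km}$.*

*Proof.* Relation (3.1) means that $2[\Phi,B]=YB+BY$. In case a) write $t,e,f,e',f',H$ for $\mu_{ab},e_{ab},e_{ba},e'_{ab},e'_{ba},H_{ab}$.

*Real pair with $\epsilon_a=\epsilon_b$.* Then $e,H,f$ is an $\mathfrak{sl}_2$-triple. The operator $H'=\sum_i\xi_i(E^i_{aa}-E^i_{bb})$ satisfies
$$[e',f]=[e,f']=H',\quad [H',e]=2e',\quad [H',f]=-2f',\quad [e,e']=[f,f']=0.$$
Put $Y_r=f^r(fe'-f'e)e^r$. By (1.1), $[\Phi,f^re^r]=tr\,Y_{r-1}$. The commutation relations give
$$Y_0\,f^re^r=Y_r+rf^rH'e^r-rf^{r-1}f'e^r\,(H+2r),$$
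$$f^re^r\,Y_0=Y_r-rf^rH'e^r+rf^re'e^{r-1}(H+2r).$$
The sum of these two expressions is $2Y_r+rY_{r-1}(H+2r)$. Since $Y=\epsilon_aY_0$, a series $\sum f^re^r\beta_r$ satisfies (3.1) if $r(\epsilon_at-H/2-r)\beta_r=\beta_{r-1}$. This is the recursion for the coefficients of $B_{ab}(t)$.

*Real pair with $\epsilon_a\ne\epsilon_b$.* Now $e^2=f^2=0$, and $H$ commutes with $e,f,\Phi$. Hence $(fe)^2=Hfe$. Commute this equality with $\Phi$ and use $[\Phi,fe]=\epsilon_atY$. We get $feY+Yfe=HY$. So both $2[\Phi,B]$ and $YB+BY$ equal $2\epsilon_at\,Y/(\epsilon_at-H/2)$.

*Case b).* Write $t=\mu_\delta$ and $M=M_p$. Then $[M,\Phi]=tY$. We claim that
$$[M,[M,Y]]=\nu^2\,Y.\tag{3.2}$$
The contributions of different $a=1,\dots,k$ involve disjoint sets of sites, so we fix $a$. All indices below are nonzero multiples of $p$. For $m>0$ put $\alpha_m=e_{a,a+km}$ and $\alpha_{-m}=e_{a+km,a}$, and define $\alpha'_{\pm m}$ in the same way from $e'$. Then
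$$[\alpha_r,\alpha'_m]=r\,\xi_\delta\,\alpha_{r+m}\qquad(r+m\ne0).$$
For $m>0$, both $[\alpha_m,\alpha'_{-m}]$ and $[\alpha'_m,\alpha_{-m}]$ equal
$$\zeta_m=\sum_i\xi_i\,(E^i_{aa}-E^{i+nm}_{aa})=m\,\xi_\delta\sum_i\mathsf n_{ai}+\text{const},$$
which commutes with all $\alpha_r$. Therefore, for $m>0$,
$$[M,\alpha_{\pm m}]=\pm\nu\,\alpha_{\pm m},\qquad [M,\alpha'_{\pm m}]=\mp\,\epsilon_a\Big(\xi_\delta\sum_{0<r<m}\alpha_{\pm r}\,\alpha_{\pm(m-r)}+\frac{\zeta_m}m\,\alpha_{\pm m}\Big).$$
Summing over positive indices, set
$$Y^+=\epsilon_a\sum\alpha_{-m}\alpha'_m,\qquad Y^-=\epsilon_a\sum\alpha'_{-m}\alpha_m,\qquad V=\sum\frac{\zeta_m}m\,\alpha_{-m}\alpha_m,$$
$$U^+=\sum\alpha_{-m-r}\,\alpha_m\alpha_r,\qquad U^-=\sum\alpha_{-m}\alpha_{-r}\,\alpha_{m+r}.$$
We obtain
$$[M,Y^\pm]=\mp(\nu Y^\pm+\xi_\delta U^\pm+V),\qquad [M,U^\pm]=\pm\nu U^\pm,\qquad [M,V]=0.$$
Hence $[M,[M,Y^\pm]]=\nu^2Y^\pm+\nu V$. The contribution of $a$ to $Y$ is $Y^+-Y^-$, and (3.2) follows.

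Write $B=e^{\theta M}$, where $e^{\theta\nu}=(2t-\nu)/(2t+\nu)$ if $\nu\neq0$, and $\theta=-1/t$ if $\nu=0$. In both cases the entire function $e^{\theta y}(2t+y)-(2t-y)$ is divisible by $y(y^2-\nu^2)$. By (3.2), its value at $y=\operatorname{ad}M$ kills $\Phi$. This is (3.1). ∎

Let $z$ be multiplicative. Choose $\log z\in\mathfrak h_n$ and put $z^s=\exp\Phi(\log z,s)$ for $s\in\mathfrak h_k$. For real $s$ introduce the operators
$$\widehat\nabla^s_\xi=\kappa d_\xi-\Phi(\xi,\lambda)-{\sum_{i<j}}'\xi_{ij}\sum_{a,b}\rho(s_b-s_a;z_i/z_j)\,\Omega^{ab}_{ij},\qquad \rho(y;u)=\frac{u^{\lceil y\rceil}+u^{\lfloor y\rfloor+1}}{2(u-1)}.$$

Fix $L$ and work on $\mathcal F_{\le L}$. If $b-a>k(L+1)$, then $E^i_{ab}$, $\Omega^{ab}_{ij}$ and $\Omega^{ba}_{ij}$ kill this space. The hyperplanes $s_b-s_a=r$ with $r\in\mathbb Z$ and $0<b-a\le k(L+1)$ are called *walls*. The side $s_b-s_a>r$ is called positive. The walls form a locally finite arrangement, and $\widehat\nabla^s_\xi$ is constant in $s$ on its chambers.

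A wall either comes from a real pair $a<b$, unique up to the shift by $k$, or has the form $s_\delta=r/p$ in lowest terms. For a point $w$ of the wall put $\mu=\lambda+\kappa w$, and let $B$ be $B_{ab}(\mu_{ab})$ or $B_{(p)}(\mu_\delta)$ respectively. The *wall operator* is
$$W=z^{-w}B\,z^{w}.$$
By (1.1), conjugation by $z^{-w}$ takes $e_{ab}$ and $e_{ba}$ to $\sum_i z_i^{w_{ba}}E^i_{ab}$ and $\sum_i z_i^{w_{ab}}E^i_{ba}$, multiplied by mutually inverse scalars. So $W$ does not depend on the choice of $w$, and $W^{\pm1}$ are Laurent polynomials in $z$.

**Proposition 3.2.** *Let $s^+$ and $s^-$ lie in adjacent chambers, on the positive and negative sides of a wall. Then $W\,\widehat\nabla^{s^+}_\xi=\widehat\nabla^{s^-}_\xi\,W$.*

*Proof.* Take a generic point $w$ of the common face. For an integer $y$ we have $\rho(y\pm0;u)=\rho(y;u)\pm u^y/2$. By (2.2) and (2.3),
$$z^w\,\widehat\nabla_\xi^{s^\pm}z^{-w}=\kappa d_\xi-\Phi(\xi,\mu)-S\mp Y/2,$$
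where $Y$ is as in Lemma 3.1 and
$$S={\sum_{i<j}}'\xi_{ij}\sum_{a,b}\tilde\rho(w_b-w_a;z_i/z_j)\,\Omega^{ab}_{ij},\qquad\tilde\rho(y;u)=u^{-y}\rho(y;u).$$
The function $\tilde\rho$ has period $1$ in $y$. Since $B$ does not depend on $z$, by Lemma 3.1 it remains to show that $[B,S]=0$.

Partition the rows according to the value of $w_c$ modulo $\mathbb Z$. By (2.1), $S$ is a combination of products $e^{A'}_{ji}e^A_{ij}$, where $A,A'$ are parts of this partition. If the wall comes from a real pair $a<b$, these products commute with $e_{ab}$ and $e_{ba}$ by Lemma 1.1. For a wall $s_\delta=r/p$, the operator $S$ commutes with $M_p$ by Lemma 2.1, because for $j=i+nm$ the coefficients in $S$ do not depend on $i$. ∎

Take a generic path from $s$ to $s'$. Each crossing from the positive to the negative side of a wall contributes $W$, and each opposite crossing contributes $W^{-1}$. Let $W(s',s)$ be the product of these factors, with the first crossing on the right.

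**Proposition 3.3.** *The operator $W(s',s)$ does not depend on the path.*

*Proof.* It suffices to consider a small loop around a generic point $w$ of a face of codimension two. The product along the loop is $z^{-w}G(\mu)z^w$, where $\mu=\lambda+\kappa w$. Each wall through $w$ contributes one factor $B$ and one factor $B^{-1}$ to $G$. So $\det G=1$ on every weight subspace.

By Lemma 1.1, each factor commutes with the operators $f_i^{\langle n\rangle}$, except for $B_{(1)}$ when $n=1$. In that case $f_1^{\langle n\rangle}=\sum_{a=1}^ke_{a+k,a}$, so conjugation by $B_{(1)}$ multiplies it by a scalar. The scalars for $B_{(1)}$ and $B_{(1)}^{-1}$ cancel. Thus $G$ always commutes with all $f_i^{\langle n\rangle}$.

Suppose $G\ne1$, and let $G_0$ be the leading term of $G-1$ with respect to $\mu$. By Proposition 3.2, $G$ commutes with the sum of $\Phi(\xi,\mu)$ and an operator independent of $\mu$. Hence $[G_0(\mu),\Phi(\xi,\mu)]=0$ identically. Since $\Phi$ is diagonal, $G_0$ commutes with $\mathfrak t$.

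By Lemma 1.3, with rows and columns interchanged, $G_0$ is scalar on each weight subspace. Its trace there is zero, because $G(\mu/\varepsilon)\to1$ and $\det G=1$. So $G_0=0$, a contradiction. ∎

Define $s^\circ$ by $s^\circ_a=a/k$ for $1\le a\le k$, with $s^\circ_\delta>0$ sufficiently small. Then $\widehat\nabla^{s^\circ}_\xi=\widehat\nabla_\xi$. For an integer sequence $\sigma\in\mathfrak h_k$ let $(T_\sigma u)(\lambda)=u(\lambda+\kappa\sigma)$. The *qDD operators* are
$$Q_\sigma(z;\lambda)=X_\sigma(z;\lambda)\,T_\sigma,\qquad X_\sigma=W(s^\circ,s^\circ+\sigma)\,z^{-\sigma}.$$
Increasing $L$ adds only walls whose operators are trivial on the old space $\mathcal F_{\le L}$. So $Q_\sigma$ is defined on all of $\mathcal F$.

For $1\le a<b\le k$ set
$$\mathbb B_{ab}(t)=\cdots B_{a,b+k}(t-\lambda_\delta)\;B_{ab}(t)\;B_{a,b-k}(t+\lambda_\delta)\cdots.$$
Almost all factors equal $1$ on a given weight subspace. Listing the walls met by the segment from $s^\circ+\omega_a$ to $s^\circ$, we get for $a=1,\dots,k$
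$$X_{\omega_a}=\big(\mathbb B_{ak}(\lambda_{ak})\cdots\mathbb B_{a,a+1}(\lambda_{a,a+1})\big)^{-1}z^{-\omega_a}\,\mathbb B_{1a}(\lambda_{1a}-\kappa)\cdots\mathbb B_{a-1,a}(\lambda_{a-1,a}-\kappa).\tag{3.3}$$
The operator $X_{\omega_\delta}$ also involves the factors $B_{(p)}$, one for each rational number in $(0,1]$.

**Theorem 3.4.** *The operators $\widehat\nabla_\xi$ and $Q_\sigma$ form a commutative family, and $Q_\sigma Q_{\sigma'}=Q_{\sigma+\sigma'}$.*

*Proof.* Conjugation by $z^{-\sigma}T_\sigma$ takes $\widehat\nabla^s_\xi$ to $\widehat\nabla^{s+\sigma}_\xi$ by (2.2). It takes $W(s',s)$ to $W(s'+\sigma,s+\sigma)$ by the definition of wall operators. So Proposition 3.2 gives $[Q_\sigma,\widehat\nabla_\xi]=0$, and Proposition 3.3 gives $Q_\sigma Q_{\sigma'}=Q_{\sigma+\sigma'}$.

Let $F=[\widehat\nabla_\xi,\widehat\nabla_{\xi'}]$. The derivatives of the coefficients cancel. Thus $F$ is a combination of commutators $[\Phi,\Omega^{ab}_{ij}]$ and of the terms
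$$\big(\xi_{ij}\,\xi'_{i'j'}-\xi'_{ij}\,\xi_{i'j'}\big)\,[\Omega^{ab}_{ij},\Omega^{a'b'}_{i'j'}].$$
The former have no $\mathfrak t$-invariant component. By (2.2), one of the latter has $\mathfrak t$-weight zero only in two cases. Either $a=b$ and $a'=b'$, and then both operators are diagonal. Or the linear forms $\xi\mapsto\xi_{ij}$ and $\xi\mapsto\xi_{i'j'}$ are proportional, and then the coefficient vanishes. So the $\mathfrak t$-invariant component of $F$ is zero.

On the other hand, $X_\sigma(\lambda)F(\lambda+\kappa\sigma)=F(\lambda)X_\sigma(\lambda)$, and the leading term of $X_\sigma$ with respect to $\lambda$ is $z^{-\sigma}$. If $F\ne0$ on a weight subspace, its leading term commutes with all $z^{-\sigma}$, and hence with $\mathfrak t$. This is a contradiction. ∎

## 4. Rational difference Knizhnik–Zamolodchikov operators

In this section $z$ is additive and $\lambda$ is multiplicative. We define the $R$-matrix and the qKZ operators in terms of $\widehat{\mathfrak{gl}}_k$ and the operators $J(h)$ alone. Their existence is proved in Section 5.

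Let $n=2$ and $t=z_1-z_2$. Denote by $J^{\rm op}(h)$ the operator (2.4) with the sign of the last sum reversed. An *$R$-matrix* is an operator $R(t)$ that preserves the weight subspaces, has entries rational in $t,z_\delta$, and satisfies
$$[R(t),\widehat{\mathfrak{gl}}_k]=0,\qquad R(t)\,J(h)=J^{\rm op}(h)\,R(t),\qquad R(t)\,v_l=v_l\tag{4.1}$$
for all $h$ and $l$.

For general $n$ let $R_{ij}(t)$ be the $R$-matrix acting in the factors $i<j$. Put $\lambda^\tau=\exp\Phi(\tau,\log\lambda)$ for $\tau\in\mathfrak h_n$, and for $i=1,\dots,n$ set
$$K_i=\big(R_{in}(z_{in})\cdots R_{i,i+1}(z_{i,i+1})\big)^{-1}\lambda^{-\omega_i}\,R_{1i}(z_{1i}-\kappa)\cdots R_{i-1,i}(z_{i-1,i}-\kappa).\tag{4.2}$$
These are the usual coefficients of the qKZ equations in $z_1,\dots,z_n$. The next definition also covers the variable $z_\delta$.

Let $\tau\in\mathfrak h_n$ be an integer sequence, and let $T_\tau$ shift $z$ by $\kappa\tau$. A *qKZ operator in the direction $\tau$* is an operator $Z_\tau=K_\tau T_\tau$ such that:

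1. $K_\tau$ preserves the weight subspaces, and its entries are Laurent polynomials in $\lambda$ with coefficients rational in $z,\kappa$;
2. $Z_\tau$ commutes with all $\widehat D_h$;
3. at $\lambda=\mathbf 1$, the operator $K_\tau$ commutes with $f_1,\dots,f_k$ and fixes all $v_l$.

**Proposition 4.1.** *There is at most one $R$-matrix, and at most one qKZ operator in each direction.*

*Proof.* Suppose that the difference of two $R$-matrices is nonzero on $\mathcal F_{\le L}$. By (4.1), its leading term with respect to $z$ commutes with $\Phi(z,h)$, and hence with $\mathfrak t$. It also commutes with the $f_a$ and kills the $v_l$. This contradicts Lemma 1.3.

Suppose that the difference of two operators $K_\tau$ is nonzero on $\mathcal F_{\le L}$, and let $G_0$ be its leading term with respect to $(z,\kappa)$. By condition 2,
$$\kappa\,d_hG_0=\Phi(z,h)\,G_0-G_0\,\Phi(z+\kappa\tau,h).$$
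Denote by $\phi_v$ the eigenvalue of $\Phi$ on a monomial $v$. Let a monomial in $\lambda$ with $d_h$-eigenvalue $\beta(h)$ occur in the $(v,v')$ entry of $G_0$. Then
$$\kappa\beta(h)=\phi_v(z,h)-\phi_{v'}(z+\kappa\tau,h)$$
identically. So $\phi_v=\phi_{v'}$, and $\beta$ is determined by $v'$. Hence $G_0|_{\lambda=\mathbf 1}$ is nonzero and commutes with $\mathfrak t$. By condition 3, this again contradicts Lemma 1.3. ∎

## 5. $(\widehat{\mathfrak{gl}}_k,\widehat{\mathfrak{gl}}_n)$ duality

We now mark the operators of Sections 2–4 by $\langle k\rangle$. Recall that the parities of the rows and columns are arbitrary.

By Lemma 1.2, $v_l$ is an eigenvector of $\mathbb B^{\langle n\rangle}_{ij}(t)$. Let $c^{\langle n\rangle}_{ij}(t)$ act on $\mathcal F[l]$ as the reciprocal of the eigenvalue. Define $c^{\langle k\rangle}_{ab}(t)$ symmetrically.

**Theorem 5.1.** *The qKZ operators exist in all directions. For all $\xi\in\mathfrak h_n$, $h\in\mathfrak h_k$ and all integer sequences $\tau\in\mathfrak h_n$, $\sigma\in\mathfrak h_k$, the following equalities hold on $\mathcal F$-valued functions:*
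$$\nabla^{\langle k\rangle}_\xi(z;\lambda)=D^{\langle n\rangle}_\xi(\lambda;z),\qquad D^{\langle k\rangle}_h(z;\lambda)=\nabla^{\langle n\rangle}_h(\lambda;z),\tag{5.1}$$
$$\widehat\nabla^{\langle k\rangle}_\xi(z;\lambda)=\widehat D^{\langle n\rangle}_\xi(\lambda;z),\qquad \widehat D^{\langle k\rangle}_h(z;\lambda)=\widehat\nabla^{\langle n\rangle}_h(\lambda;z),\tag{5.2}$$
$$Z^{\langle k\rangle}_\tau(z;\lambda)=N^{\langle n\rangle}_\tau(z)\,Q^{\langle n\rangle}_\tau(\lambda;z),\qquad N^{\langle k\rangle}_\sigma(\lambda)\,Q^{\langle k\rangle}_\sigma(z;\lambda)=Z^{\langle n\rangle}_\sigma(\lambda;z).\tag{5.3}$$
*On each weight subspace the factors $N$ are scalar rational functions of $\kappa$ and the indicated variables. For $i=1,\dots,n$ we have $Z^{\langle k\rangle}_{\omega_i}=K_iT_{\omega_i}$ with $K_i$ given by (4.2), and*
$$N^{\langle n\rangle}_{\omega_i}(z)=\prod_{1\le j<i}c^{\langle n\rangle}_{ji}(z_{ji}-\kappa)\prod_{i<j\le n}c^{\langle n\rangle}_{ij}(z_{ij})^{-1}.\tag{5.4}$$

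**Theorem 5.2.** *The $R$-matrices exist. For $1\le i<j\le n$ and $1\le a<b\le k$,*
$$R^{\langle k\rangle}_{ij}(t)=\mathbb B^{\langle n\rangle}_{ij}(t)\,c^{\langle n\rangle}_{ij}(t),\qquad \mathbb B^{\langle k\rangle}_{ab}(t)\,c^{\langle k\rangle}_{ab}(t)=R^{\langle n\rangle}_{ab}(t).$$

By symmetry, it suffices to prove the first equality in each line.

*Proof of Theorem 5.1.* By (2.1), $\sum_{a,b}\Omega^{ab}_{ij}=C^{\langle n\rangle}_{ij}$, and $\Omega^{ab}_{ij}=(\Omega^{\langle n\rangle})^{ij}_{ab}$ for $a\ne b$. The definition of $\Phi$ is symmetric in rows and columns. This proves (5.1) and (5.2).

The operator $Q^{\langle n\rangle}_\tau(\lambda;z)$ satisfies condition 1 of Section 4 by construction. It satisfies condition 2 by (5.2) and Theorem 3.4. Both conditions survive multiplication by a factor $N$ of the stated kind.

Let $X$ be the value of $X^{\langle n\rangle}_\tau$ at $\lambda=\mathbf 1$. It is a product of operators $B^{\langle n\rangle}$ and their inverses. If $k\ge2$, then $X$ commutes with all $f_a$ by Lemma 1.1. If $k=1$, then, as in the proof of Proposition 3.3, $Xf_1=\gamma f_1X$. Here $\gamma$ is a rational function of $z_\delta,\kappa$ coming from the finitely many factors with $p=1$. In this case we multiply $X$ by $\gamma^{-\lfloor\deg\rfloor}$, and the product commutes with $f_1$.

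In either case $v_l$ is an eigenvector of the resulting invertible operator. Dividing by its eigenvalue on each $\mathcal F[l]$, we obtain condition 3. Together with Proposition 4.1, this proves (5.3).

Finally, by Theorem 5.2 and formulae (3.3), (4.2), the operator $K_iT_{\omega_i}$ is the product of the right side of (5.4) and $Q^{\langle n\rangle}_{\omega_i}$. So it satisfies conditions 1 and 2. It satisfies condition 3 by (4.1), and therefore equals $Z^{\langle k\rangle}_{\omega_i}$. ∎

*Proof of Theorem 5.2.* The operator $\mathbb B^{\langle n\rangle}_{ij}$ involves only the generators of the $i$-th and $j$-th tensor factors, so we may assume $n=2$.

Apply Proposition 3.2, with rows and columns interchanged, to the segment from $(s_1,s_2)=(\frac12,1)$ to $(1,\frac12)$, with $s_\delta>0$ small and fixed. It crosses the walls $s_{2+2m}-s_1=0$ in the order of increasing $m$. All these walls contain $w=0$, so the product along the segment is $\mathbb B^{\langle n\rangle}_{12}(z_1-z_2)$.

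By (2.1), the KZ operator at the initial point is $\widehat D^{\langle k\rangle}_h$. At the end point it is the same operator with $J(h)$ replaced by $J^{\rm op}(h)$. The operator $\mathbb B^{\langle n\rangle}_{12}$ does not depend on $\lambda$, and it commutes with $\widehat{\mathfrak{gl}}_k$ by Lemma 1.1. Hence it intertwines $J(h)$ and $J^{\rm op}(h)$. The factor $c^{\langle n\rangle}_{12}$ commutes with $\widehat{\mathfrak{gl}}_k$, $J(h)$ and $J^{\rm op}(h)$, and provides the normalization in (4.1). ∎

**Corollary 5.3.** *Each of the families $\{\nabla_\xi,D_h\}$, $\{\widehat\nabla_\xi,Q_\sigma\}$ and $\{Z_\tau,\widehat D_h\}$ is commutative.*

*Proof.* The second family is commutative by Theorem 3.4. By (5.2), the operators $\widehat D_h$ commute with each other. The product $Z_\tau Z_{\tau'}$ satisfies conditions 1–3 for the direction $\tau+\tau'$, so it equals $Z_{\tau+\tau'}$. Thus the third family is commutative.

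Replace $z_i$ by $e^{\varepsilon z_i}$ and $\lambda$ by $\lambda/\varepsilon$. Then $\varepsilon\widehat\nabla_\xi\to\nabla_\xi$ as $\varepsilon\to0$. So the operators $\nabla_\xi$ commute, and by (5.1) so do the operators $D_h$.

Write $\nabla_\xi=\kappa d_\xi-\Phi(\xi,\lambda)-S$ and $D_h=\kappa d_h-\Phi(z,h)-S'$. Then
$$[\nabla_\xi,D_h]=[\Phi(\xi,\lambda),S']-[\Phi(z,h),S]+[S,S'].$$
By (2.2) and (2.3), each of the first two commutators equals ${\sum}'_{a<b}\sum_{i\ne j}h_{ab}\,\xi_{ij}\,\Omega^{ab}_{ij}$. The third vanishes by Lemma 1.1 and by Lemma 2.1 with $\rho_{ab}=1$. ∎

## 6. Two special cases

### Finite-dimensional Lie superalgebras

Let $P_{kn}\subset\mathcal F$ be the span of the monomials in $x_{ai}$ with $1\le a\le k$, $1\le i\le n$. It is the kernel of $\omega_\delta\in\mathfrak h_k$, so the KZ, DD, qKZ and qDD operators preserve it.

For $a<b$, the operator $E^i_{ab}$ kills $P_{kn}$ unless both of its sites have mode zero. The same holds with rows and columns interchanged. Hence on $P_{kn}$ all sums reduce to $1\le a,b\le k$ and $1\le i,j\le n$, and $\mathbb B_{ab}=B_{ab}$. Theorems 5.1 and 5.2 thus give the three dualities for every pair $(\mathfrak{gl}_{k_0|k_1},\mathfrak{gl}_{n_0|n_1})$.

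Let all parities be even, and consider polynomials of degree $m_a$ in row $a$ and degree $l_i$ in column $i$. Replace $\lambda_a$ by $\lambda_a-m_a/2$ in $\widehat\nabla$ and $Q$, and replace $z_i$ by $z_i-l_i/2$ in $\widehat D$ and $Z$. Our operators become those of [TV2], apart from the scalar summands $l_j$ and $m_b$ in
$$\sum_{a,b}\Omega^{ab}_{ij}=\Omega_{(ij)}+l_j,\qquad C_{ab}=(e_{ab}e_{ba}-m_a)+m_b ,$$
where $\Omega$ is the Casimir tensor of $\mathfrak{gl}_k$. These summands correspond to each other under the duality. So we recover [TV2, Theorems 5.8, 5.9]. Even rows and odd columns give the setting of [TU].

### The Hilbert scheme of points in the plane

Let $\alpha_{-m}=p_m$ and $\alpha_m=m\,\partial/\partial p_m$ act on symmetric functions, where the $p_m$ are the power sums. Put
$$\mathcal C_+=\tfrac12\sum_{m,r>0}\alpha_{-m}\alpha_{-r}\alpha_{m+r},\qquad \mathcal C_-=\tfrac12\sum_{m,r>0}\alpha_{-m-r}\alpha_m\alpha_r,\qquad \mathcal C=\mathcal C_++\mathcal C_- .$$
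By the classical formula of Frobenius, $\mathcal C$ multiplies a Schur function by the sum of the contents of its diagram. Let $\ell_p$ multiply a product of power sums by the number of its factors whose index is divisible by $p$.

With $z=-q$, the quantum differential operator of the Hilbert scheme [OP] is
$$\nabla(t_1,t_2)=z\frac d{dz}-t_1t_2\,\mathcal C_++\mathcal C_--\frac{t_1+t_2}2\sum_{m>0}\Big(m\,\frac{z^m+1}{z^m-1}-\frac{z+1}{z-1}\Big)\alpha_{-m}\alpha_m .$$
It is regular at $z=1$. By [OP, Theorem 1], the intertwiner $\mathsf S=\mathsf S(1,-1)$ is the solution of
$$\nabla(t_1,t_2)\,\mathsf S=\mathsf S\,\nabla(t_1-1,t_2+1)\tag{6.1}$$
whose value at $z=1$ is diagonal in the basis of products of power sums, each factor $p_m$ contributing
$$\frac{\Gamma(mt_1-m)\,\Gamma(mt_2+m)}{\Gamma(mt_1)\,\Gamma(mt_2)}.\tag{6.2}$$

**Corollary 6.1.** *On symmetric functions of degree $d$,*
$$\mathsf S(1,-1)=(-1)^d\,(-t_2)^{\ell_1}\prod_{0<w<1}\Big[z^{-w\mathcal C}\Big(\frac{w+t_2}{w-t_1}\Big)^{\ell_{p(w)}}z^{w\mathcal C}\Big]\;z^{-\mathcal C}\,(t_1-1)^{-\ell_1}.$$
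*The product is over the rational numbers $w$ with denominator $p(w)\le d$, increasing from left to right.*

*Proof.* Take $k=n=1$, with even rows and odd columns, and set $\lambda_1=0$, $z=z_\delta$. The boson–fermion correspondence identifies $\mathcal F[0]$ with the symmetric functions. Under it, $e_{a,a+m}=\alpha_m$, $M_p=\ell_p$ and $\Phi(\omega_\delta,\omega_\delta)=\mathcal C$. For $p=1$ and $\xi=\omega_\delta$, the operator $Y$ of Lemma 3.1 b) equals $[\ell_1,\mathcal C]=\mathcal C_+-\mathcal C_-$. Hence
$$\widehat\nabla_{\omega_\delta}=\kappa z\frac d{dz}-(\lambda_\delta+\tfrac12)\,\mathcal C_+-(\lambda_\delta-\tfrac12)\,\mathcal C_-+\sum_{m>0}\frac m2\,\frac{z^m+1}{z^m-1}\,\alpha_{-m}\alpha_m .$$
Put $t_1=-(\lambda_\delta+\frac12)/\kappa$ and $t_2=(\lambda_\delta-\frac12)/\kappa$. Then $\kappa^{-1}(-t_2)^{\ell_1}\widehat\nabla_{\omega_\delta}(-t_2)^{-\ell_1}$ differs from $\nabla(t_1,t_2)$ by a scalar depending only on $z$, $d$ and $t_1+t_2$.

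By Theorem 3.4, the operator $(-1)^d(-t_2)^{\ell_1}X_{\omega_\delta}(-t_2-1)^{-\ell_1}$ solves (6.1). Since $\nu=-1$,
$$B_{(p)}(\lambda_\delta+\kappa w)=\Big(\frac{w+t_2}{w-t_1}\Big)^{\ell_p},$$
so this operator is the right side of the stated formula. At $z=1$ it is diagonal, and each factor $p_m$ contributes
$$\frac{t_2}{t_1-1}\prod_{r=1}^{m-1}\frac{t_2+r/m}{t_1-r/m},$$
which equals (6.2). ∎
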